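\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\src}{(\bfS,\bfR,\bfC)}
\newcommand{\tsrc}{\T\src}
\newcommand{\one}{\widehat{1}}
\newcommand{\co}{\operatorname{co}_2}
\DeclareMathOperator{\Alg}{Alg}

\begin{document}

\title{The classification of compressible maximal triangular algebras}
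\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orr introduced the compressible maximal triangular algebras as analogues of the Type~I von~Neumann algebras. He described most of those of finite multiplicity and constructed a family of infinite multiplicity. We describe all of them, with no restriction on the nest or its multiplicity. They correspond bijectively to measurable fields of linear orders together with a choice of Dedekind cut at each point of a boundary space. Orr's family is the case in which the cut depends only on the nest parameter. It has continuum many members, whereas the same setting contains $2^{\mathfrak c}$ pairwise non-similar maximal triangular algebras.
\end{abstract}

\maketitle

\section{Introduction}

Kadison and Singer \cite{KS} called an algebra $\T$ of Hilbert space operators \emph{triangular} when its diagonal $\T\cap\T^*$ is a maximal abelian self-adjoint algebra (masa). On a finite-dimensional space a maximal triangular algebra is given by a linear ordering of an orthonormal basis, and much of the subject is a search for the right replacement for this ordering. Kadison and Singer proved that the invariant projections of a maximal triangular algebra form a nest. When this nest has multiplicity one, the algebra is the whole nest algebra, in the later terminology of Ringrose \cite{Ringrose}. Without such a hypothesis a maximal triangular algebra can be irreducible \cite{KS}, and it can fail to be norm closed \cite{OrrClosure,Poon}.

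Between these extremes lie the \emph{compressible} algebras of Orr \cite{OrrMemoir}. They consist of block operator matrices whose diagonal entries range over nest algebras of multiplicity one. Using the similarity theory of nests \cite{DavidsonSim}, Orr described them when the nest has no part of infinite multiplicity and its multiplicity function is sufficiently regular \cite[Theorem 6.1]{OrrMemoir}. In \cite{OrrNew} he turned to a continuous nest of uniform infinite multiplicity and studied the algebras satisfying
\begin{equation}\label{eq:orrclass}
 \Alg\N_0\otimes\ell^\infty\subseteq\T\subseteq\Alg\N_0\otimes B(\ell^2),
\end{equation}
where $\N_0$ is a continuous nest of multiplicity one. He found that an ordering of the blocks no longer suffices, since the rows and columns must also be controlled at infinity. His main theorem \cite[Theorem 3.14]{OrrNew} builds a maximal triangular algebra from a measurable field of linear orders and Dedekind cuts on $[0,1]$. He called these algebras \emph{simple}, gave criteria for recognizing them, exhibited a non-simple one, and left the general case open.

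Here we describe all compressible maximal triangular algebras. The nest may have atoms, its multiplicity may be finite, infinite or mixed, and no inclusion like the first one in \eqref{eq:orrclass} is assumed. We construct a boundary space from the measure space underlying the diagonal, and allow the cut to vary over this boundary. Theorem~\ref{thm:maximal} shows that every field of linear orders and every Borel choice of cuts give a maximal triangular algebra. Section~\ref{sec:examples} identifies Orr's algebras among these and gives new ones. Our main result, Theorem~\ref{thm:main}, says that \emph{every compressible maximal triangular algebra arises in this way, from uniquely determined orders and cuts} once coordinates are fixed. Theorem~\ref{thm:block} picks out the algebras which satisfy \eqref{eq:orrclass}.

The boundary records the ways in which the mass $|\xi|^2$ of a vector can be distributed as it concentrates at a point of the nest and leaves every finite set of blocks. It is a large space, and it has to be: by Corollary~\ref{cor:count}, each field of orders in the setting \eqref{eq:orrclass} carries $2^{\mathfrak c}$ pairwise non-similar algebras. So no countable list of Borel subsets of $[0,1]$ can be a complete invariant.

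The description by orders and cuts, the use of diagonal seminorms, and the Interpolation Theorem are all due to Orr. What we add is the boundary, and the proof that it controls products of operators. That proof rests on Grothendieck's inequality, which plays a part like that of the Ramsey-theoretic estimate of \cite{OrrRamsey} in \cite{OrrNew}.

\section{Preliminaries}\label{sec:prelim}

Hilbert spaces are complex and separable, and algebras need not be closed. The identity operator is $1$, and $\xi\otimes\eta^*=\langle\,\cdot\,,\eta\rangle\xi$. We refer to \cite{Davidson} for nests and nest algebras.

\begin{definition}\label{def:compressible}
A maximal triangular algebra $\T$ with invariant nest $\N$ is \emph{compressible} if its diagonal contains a partition of the identity $(E_i)$ into abelian projections of $\N'$ such that every $E_i\T|_{E_i\H}$ is maximal triangular.
\end{definition}

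This is \cite[Definition 2.2]{OrrNew}, with the $E_i$ understood to lie in the diagonal, as they do in the results of that paper. Their central supports are arbitrary. We shall use the following coordinates.

\begin{definition}\label{def:model}
A \emph{model} consists of a Borel probability measure $m$ on $[0,1]$ and a finite or countable family $(\Omega_i)_{i\in J}$ of compact sets of positive measure, such that $m(\bigcup_i\Omega_i)=1$ and no atom of $m$ lies in two of the $\Omega_i$. Put
\[
 \Omega=\{(t,i):t\in\Omega_i\},\qquad
 \H=L^2(\Omega)=\bigoplus_iL^2(\Omega_i,m),\qquad \D=L^\infty(\Omega).
\]
Let $E(S)$ be multiplication by the indicator of $\{(t,i):t\in S\}$. Let $E_{i,j}$ be the partial isometry carrying the $j$th copy of $L^2(\Omega_i\cap\Omega_j,m)$ identically onto the $i$th, and let $E_i=E_{i,i}$. Let $\N$ be the maximal nest $\{E[0,t),E[0,t]:0\le t\le1\}$, and put $\A=\Alg\N$. An algebra $\T$ is \emph{admissible} if
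\[
 \D\subseteq\T\subseteq\A\quad\text{and}\quad E_i\A E_i\subseteq\T\text{ for all }i\in J.
\]
\end{definition}

\begin{proposition}\label{prop:model}
Every compressible maximal triangular algebra is unitarily equivalent to an admissible algebra in some model.
\end{proposition}

\begin{proof}
By the spectral theory of nests \cite{Erdos,Davidson}, the invariant nest $\N$ of $\T$ consists of the projections $E[0,t)$ and $E[0,t]$ of a spectral measure on $[0,1]$. Let $m$ be a scalar spectral measure. Since $E_i$ is abelian, $\N''E_i$ is a masa on $E_i\H$. So we may identify $E_i\H$ with $L^2(\Omega_i,m)$ for a Borel set $\Omega_i$, and the diagonal of $\T$ is then $L^\infty(\Omega)$. The algebra $E_i(\Alg\N)E_i$ is triangular on $E_i\H$ and contains $E_i\T E_i$, so the two are equal. This equality passes to subprojections of $E_i$ in the diagonal. Up to a set of measure zero, $\Omega_i$ is a countable disjoint union of compact sets, so after subdividing we may assume that each $\Omega_i$ is compact.

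Suppose that an atom $t$ lies in $\Omega_i\cap\Omega_j$ with $i\ne j$, and consider the rank-one projections $P=E(\{t\})E_i$ and $Q=E(\{t\})E_j$. The closed span of $E[0,t)\H$ and $\T Q\H$ is invariant and strictly contains $E[0,t)\H$, so it contains $E[0,t]\H$. Hence $P\T Q\ne0$. Likewise $Q\T P\ne0$, which contradicts triangularity.
\end{proof}

From now on a model is fixed. For subsets of $[0,1]$, the words \emph{null} and \emph{a.e.} refer to the non-atomic part of $m$. Relations between such sets are understood up to null sets, and the \emph{essential union} of a family is its supremum in the measure algebra. An \emph{interval} is a bounded non-empty open interval $I\subseteq\mathbb R$. We write
\[
 X_I=E(I)XE(I),\qquad i_t(X)=\inf_{I\ni t}\|X_I\|\quad(0\le t\le1).
\]
The map $X\mapsto X_I$ is multiplicative on $\A$. The \emph{diagonal seminorm} $i_t(X)$ is upper semicontinuous in $t$. For compact $K\subseteq\Omega_i$, the function $i_t(E(K)E_i)$ is $1$ a.e.\ on $K$ and $0$ off $K$. We put
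\[
 \J=\{X\in\A:i_t(X)=0\text{ a.e.}\}.
\]
This ideal contains $NB(\H)N^\perp$ for every $N\in\N$. For a continuous nest it is Larson's ideal \cite{Larson}, by \cite[Theorem 2.1]{OrrMemoir}.

\begin{definition}
An \emph{order system} is a family $\bfS=(S_{i,j})$ of Borel sets $S_{i,j}\subseteq\Omega_i\cap\Omega_j$ such that, for a.e.\ $t$, the relation $i\preceq_tj\Leftrightarrow t\in S_{i,j}$ linearly orders $J_t=\{i:t\in\Omega_i\}$. Systems which agree up to null sets are identified.

A \emph{cut} of a linearly ordered set $L$ is a pair $(B,A)$ in which $A$ is the set of all upper bounds of $B$ and $B$ is the set of all lower bounds of $A$. The cuts form the Dedekind--MacNeille completion $\overline L$ of $L$.
\end{definition}

In the \emph{uniform model}, $m$ is Lebesgue measure, $J$ is infinite and every $\Omega_i$ is $[0,1]$. There we write $M_F=\sum_{k\in F}E_k$ for $F\subseteq J$, and $M_n=M_{F_n}$ for a fixed sequence of finite sets $F_n$ increasing to $J$. When $J=\NN$ we take $F_n=\{1,\dots,n\}$. Every algebra satisfying \eqref{eq:orrclass} is admissible in this model, and Orr's theorem reads as follows.

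\begin{theorem}[{\cite[Lemma 3.11 and Theorem 3.14]{OrrNew}}]\label{thm:orr}
In the uniform model, let $\bfS$ be an order system and let $R_i',C_j'\subseteq[0,1]$ be Borel sets such that $(\{i:t\in R_i'\},\{j:t\in C_j'\})$ is a cut for $\preceq_t$ for a.e.\ $t$. Then the operators $X\in\A$ such that, for all $i,j$,
\begin{align*}
 i_t(E_iXE_j)&=0\quad\text{a.e.\ off }S_{i,j},\\
 \lim_ni_t(E_iXM_n^\perp)&=0\quad\text{a.e.\ off }R_i',\\
 \lim_ni_t(M_n^\perp XE_j)&=0\quad\text{a.e.\ off }C_j'
\end{align*}
form a maximal triangular algebra.
\end{theorem}

These are the simple maximal triangular algebras. Our proofs do not use Theorem~\ref{thm:orr}, but they do use the next two results. The first is a special case of Orr's Interpolation Theorem.

\begin{theorem}[{\cite[Theorem 3.1]{OrrMemoir}, \cite[Theorem 1.2]{OrrMax}}]\label{thm:interpolation}
Let $\mathcal L$ be a continuous nest, $X\in\Alg\mathcal L$ and $\delta>0$. If $\|(L-L')X(L-L')\|\ge\delta$ whenever $L>L'$ in $\mathcal L$, then $AXB=1$ for some $A,B\in\Alg\mathcal L$.
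\end{theorem}

\begin{theorem}[Grothendieck's inequality; see \cite{Pisier}]\label{thm:GT}
There is a constant $K_G$ such that, for every bounded bilinear form $\beta$ on a unital commutative C$^*$-algebra,
\[
 \Big|\sum_k\beta(u_k,v_k)\Big|\le K_G\|\beta\|
\]
whenever $(u_k)$ and $(v_k)$ are finite sequences with $\sum|u_k|^2\le1$ and $\sum|v_k|^2\le1$.
\end{theorem}

We shall often need one operator which achieves a local estimate at all points simultaneously. In \cite[Section 5]{OrrNew} such operators are obtained by summing subsequences. We use a category argument.

\begin{lemma}\label{lem:baire}
Let $\mathcal U$ be the set of $n$-tuples of contractions in a strongly closed $\D$-bimodule, with the strong operator topology. For each interval $I$ let $\Phi_I:\mathcal U\to[0,\infty)$ be bounded and lower semicontinuous. Suppose that $\Phi_I$ increases with $I$ and that $\Phi_I(Z)=\Phi_I(Z_I)$, where tuples are compressed entrywise. Then there is $Z\in\mathcal U$ such that
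\[
 \inf_{I\ni t}\Phi_I(Z)=\inf_{I\ni t}\ \sup_{W\in\mathcal U}\Phi_I(W)
\]
for every $t$ which is not an atom of $m$.
\end{lemma}

\begin{proof}
Call the right side $h(t)$. Consider the pairs $(I,\delta)$, with $I$ a rational interval and $\delta$ a rational number, such that $I$ contains a non-atom $t$ with $h(t)>\delta$. The set $G_{I,\delta}=\{Z:\Phi_I(Z)>\delta\}$ is open. To see that it is dense, take intervals $I_k\subseteq I$ shrinking to $t$, and $W_k\in\mathcal U$ with $\Phi_{I_k}(W_k)>\delta$. For $Z\in\mathcal U$ put
\[
 Z_k=E(I_k)^\perp ZE(I_k)^\perp+(W_k)_{I_k}\in\mathcal U .
\]
Then $\Phi_I(Z_k)\ge\Phi_{I_k}(Z_k)=\Phi_{I_k}(W_k)>\delta$, and $Z_k\to Z$ because $E(I_k)\to0$ strongly. As $\mathcal U$ is completely metrizable, some $Z$ lies in all the $G_{I,\delta}$, and this $Z$ has the required property.
\end{proof}

\begin{lemma}\label{lem:link}
For $X,Y\in\A$ and $k\in J$ there is $Z\in E_k\A E_k$ such that $i_t(XZY)\ge i_t(XE_k)\,i_t(E_kY)$ a.e.
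\end{lemma}

\begin{proof}
Fix rationals $\alpha,\beta>0$, and let $t$ be a non-isolated point of the set
\[
 F=\{t:i_t(XE_k)>\alpha,\ i_t(E_kY)>\beta\}.
\]
Every $I\ni t$ contains disjoint intervals $I'<I''$ which meet $F$. Choose unit vectors $u\in E(I')E_k\H$ and $v\in E(I'')E_k\H$ with $\|X_Iu\|>\alpha$ and $\|Y_I^*v\|>\beta$. Then $u\otimes v^*\in E_k\A E_k$ and $\|(X(u\otimes v^*)Y)_I\|>\alpha\beta$. Now apply Lemma~\ref{lem:baire} to $\Phi_I(Z)=\|(XZY)_I\|$, and recall that each $F$ has only countably many isolated points.
\end{proof}

For an admissible algebra $\T$, let $S_{i,j}(\T)\subseteq\Omega_i\cap\Omega_j$ be the essential union of the sets $\{t:i_t(E_iXE_j)>0\}$ with $X\in\T$. In the setting \eqref{eq:orrclass}, the next result is essentially contained in \cite[Propositions 3.2 and 5.5]{OrrNew}.

\begin{proposition}\label{prop:criterion}
Let $\T$ be admissible. Then $S_{i,i}(\T)=\Omega_i$ and $S_{i,k}(\T)\cap S_{k,j}(\T)\subseteq S_{i,j}(\T)$. Moreover, $\T$ is triangular if and only if $S_{i,j}(\T)\cap S_{j,i}(\T)$ is null for all $i\ne j$.
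\end{proposition}

\begin{proof}
The first assertion holds because $E_i\in\T$, and the second follows from Lemma~\ref{lem:link}.

Suppose that the intersections are null, and let $X\in\T\cap\T^*\subseteq\N'$. For $i\ne j$ we have $E_iXE_j=fE_{i,j}$ with $f\in L^\infty(\Omega_i\cap\Omega_j,m)$, and
\[
 |f(t)|\le i_t(E_iXE_j)=i_t(E_jX^*E_i)\quad\text{a.e.}
\]
So $f=0$ a.e. Since $\Omega_i\cap\Omega_j$ contains no atoms, $E_iXE_j=0$. Thus $X\in\D$.

For the converse, we claim that every non-null subset of $S_{i,j}(\T)$ contains a non-null compact set $K$ with $E(K)E_{i,j}\in\T$. Choose in the given set a non-null compact $K$ containing no atoms, together with $X\in E_i\T E_j$ and $\delta>0$ such that $i_t(X)\ge\delta$ on $K$. Two applications of Lemma~\ref{lem:link} give
\[
 X'=E(K)Z_1XZ_2E(K)\in E_i\T E_j
\]
with $i_t(X')\ge\delta$ a.e.\ on $K$. The restriction of $\N$ to $E(K)\H$ is a continuous nest. Each non-zero difference of its members is $E(K\cap I)$ for some $I$ with $K\cap I$ non-null, so Theorem~\ref{thm:interpolation} applies to $X'$. It gives $A,B\in\A$ with $AX'B=E(K)$, and then
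\[
 E(K)E_{i,j}=(E_iAE_i)X'(E_jBE_{i,j})\in\T .
\]
If $S_{i,j}(\T)\cap S_{j,i}(\T)$ is non-null for some $i\ne j$, two uses of the claim give a non-null $K$ with $E(K)E_{i,j}\in\T\cap\T^*$. So $\T$ is not triangular.
\end{proof}

\section{The boundary algebras}\label{sec:boundary}

We first construct the boundary, then attach an algebra to each choice of orders and cuts, and finally prove that these algebras are maximal.

For $A\subseteq\H$, let $\co(A)$ be the set of $\xi\in\H$ for which, as functions on $\Omega$,
\[
 |\xi|^2\le\sum_k\alpha_k|\xi_k|^2
\]
with finitely many $\xi_k\in A$, $\alpha_k\ge0$ and $\sum\alpha_k\le1$. Call $A$ \emph{2-convex} if $A=\co(A)$. Every set $\co(A)$ is 2-convex, and a 2-convex set is stable under the contractions of $\D$. Write
\[
 \|A\|=\sup_{\xi\in A}\|\xi\|,\qquad
 \langle A,B\rangle=\sup_{\xi\in A,\,\eta\in B}|\langle\xi,\eta\rangle| ,
\]
and note that $\|\co(A)\|=\|A\|$. The second part of the next lemma is a form of Krivine's lattice version of Grothendieck's inequality \cite[Theorem 1.f.14]{LT}.

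\begin{lemma}\label{lem:GT}
Let $A,B$ be bounded 2-convex sets and let $T\in B(\H)$. Then
\begin{enumerate}
\item $\|A\cap B\|^2\le\langle A,B\rangle\le(\|A\|+\|B\|)\,\|A\cap B\|$;
\item $\langle\co(TA),B\rangle\le K_G\langle TA,B\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (1) is clear. For $\xi\in A$ and $\eta\in B$, the function $\zeta=\min(|\xi|,|\eta|)$ lies in $A\cap B$ and $|\xi\eta|\le\zeta(|\xi|+|\eta|)$. This gives the second.

For (2), take $\eta\in B$, and take $\xi_k\in A$ and $\alpha_k$ as above. Put
\[
 f=\Big(\sum\alpha_k|\xi_k|^2\Big)^{1/2}\in A,\qquad
 g=\Big(\sum\alpha_k|T\xi_k|^2\Big)^{1/2}.
\]
The form $\beta(u,v)=\int_\Omega T(uf)\,v\,|\eta|$ on $\D$ has norm at most $\langle TA,B\rangle$. Apply Theorem~\ref{thm:GT} with $u_k=\sqrt{\alpha_k}\,\xi_k/f$ and $v_k=\sqrt{\alpha_k}\,\overline{T\xi_k}/g$, where $0/0=0$. We obtain
\[
 \int_\Omega g|\eta|=\sum_k\beta(u_k,v_k)\le K_G\langle TA,B\rangle .
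\]
Every member of $\co(TA)$ is dominated in modulus by such a $g$.
\end{proof}

\begin{definition}
A \emph{profile} is a uniformly bounded family $p=(p_I)$ of 2-convex sets $p_I\subseteq E(I)\H$, indexed by the intervals and increasing with $I$. Its \emph{size} is the upper semicontinuous function
\[
 |p|_t=\inf_{I\ni t}\|p_I\| .
\]
We call $p$ \emph{negligible} if $|p|_t=0$ a.e., and write $p\perp q$ if the profile $p\cap q=(p_I\cap q_I)$ is negligible. For a set $\mathcal P$ of profiles, let $\mathcal P^\perp=\{q:q\perp p\text{ for all }p\in\mathcal P\}$. A \emph{band} is a set $b$ of profiles with $b=b^{\perp\perp}$. The band \emph{generated} by $\mathcal P$ is $\mathcal P^{\perp\perp}$, and we write $[p]=\{p\}^{\perp\perp}$.
\end{definition}

Order the non-negligible profiles by inclusion. Two of them have a common lower bound exactly when they are not orthogonal. So the bands, with the negligible profiles deleted, are the regular open sets for the topology whose open sets are the decreasing sets. By the standard properties of regular open sets \cite{Halmos}, the bands form a complete Boolean algebra. Meets are intersections, the complement of $b$ is $b^\perp$, the zero element is the set of negligible profiles, and $[p]\wedge[q]=[p\cap q]$. This Boolean algebra depends only on the measure space $\Omega$ and its map to $[0,1]$.

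There are two evident sources of bands. For a Borel set $S\subseteq[0,1]$, put
\[
 [S]=\{p:|p|_t=0\text{ a.e.\ off }S\}.
\]
For a projection $P\in\D$, let $\widehat P_I$ be the unit ball of $PE(I)\H$, and put $[P]=[\widehat P]$. In general $[E(S)]\ne[S]$.

\begin{lemma}\label{lem:bands}
\begin{enumerate}
\item The map $S\mapsto[S]$ embeds the Borel sets modulo null sets in the bands. It preserves complements and countable meets and joins.
\item The map $P\mapsto[P]$ is a Boolean homomorphism, and $q\in[P]$ if and only if the profile $P^\perp q=(P^\perp q_I)$ is negligible.
\item Let $P_1\ge P_2\ge\cdots$ be projections in $\D$, and put $n(I)=\lceil1/|I|\rceil$. Let $p_I$ be the unit ball of $P_{n(I)}E(I)\H$. Then $[p]=\bigwedge_n[P_n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $[S^c]\subseteq[S]^\perp$. If $q\notin[S^c]$, choose a non-null compact $K\subseteq S$ on which $|q|_t>0$. Replacing $q_I$ by $\{0\}$ whenever $I$ misses $K$ gives a non-negligible member of $[S]$ contained in $q$. So $q\notin[S]^\perp$. Hence $[S^c]=[S]^\perp$, and each $[S]$ is a band. Countable intersections are plainly preserved, and injectivity follows because $|\one|_t=1$ a.e.

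(2) If $q$ is bounded by $\kappa\ge1$, then $q_I\cap\widehat P_I\subseteq Pq_I\subseteq\kappa(q_I\cap\widehat P_I)$. So $q\in[P]^\perp$ exactly when $Pq$ is negligible. It follows that $[P^\perp]\le[P]^\perp$. Since $|q|_t\le|Pq|_t+|P^\perp q|_t$, we also have $[P]^\perp\wedge[P^\perp]^\perp=0$. Thus $[P^\perp]=[P]^\perp$. Meets are preserved because $\widehat P\cap\widehat Q=\widehat{PQ}$.

(3) By (2), $p\in[P_n]$ for all $n$. Let $q\in\bigwedge_n[P_n]$ be bounded by $\kappa\ge1$. For a.e.\ $t$ we have $|P_nq|_t=|q|_t$ for all $n$, and then
\[
 \kappa\|p_I\cap q_I\|\ge\|P_{n(I)}q_I\|\ge|q|_t\qquad(I\ni t).
\]
So $q\perp p$ only if $q$ is negligible. That is, $[p]^\perp\wedge\bigwedge_n[P_n]=0$.
\end{proof}

Next we let operators act on profiles.

\begin{definition}
For $X\in B(\H)$ and profiles $p,q$, define a profile $Xp$ and a seminorm of $X$ by
\[
 (Xp)_I=\co(X_Ip_I),\qquad i_t(q,X,p)=\inf_{I\ni t}\langle Xp_I,q_I\rangle .
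\]
For bands $a,b$, let $s(a,X,b)$ be the essential union of the sets $\{t:i_t(q,X,p)>0\}$ with $q\in a$ and $p\in b$. A band $b$ is \emph{invariant} for $X$ if $Xp\in b$ for all $p\in b$.
\end{definition}

The sets $(Xp)_I$ do increase, since $X_I\xi=E(I)X_{I'}\xi$ when $I\subseteq I'$ and $\xi\in p_I$. By Lemma~\ref{lem:GT}, for every $t$,
\begin{equation}\label{eq:adjoint}
 i_t(q,X,p)=0\iff|q\cap Xp|_t=0\iff|X^*q\cap p|_t=0 .
\end{equation}

\begin{lemma}\label{lem:calculus}
Let $X\in\A$, let $a,b$ be bands, and let $S$ be a Borel set.
\begin{enumerate}
\item To compute $s(a,X,b)$ it is enough to let $q$ and $p$ run over generating sets of $a$ and $b$. In particular, $s$ takes arbitrary joins in either band to essential unions.
\item $s(a,X,[p])\subseteq S$ if and only if $a\wedge[Xp]\le[S]$. Similarly, $s([q],X,b)\subseteq S$ if and only if $[X^*q]\wedge b\le[S]$.
\item $s(a\wedge[S],X,b)=s(a,X,b\wedge[S])=S\cap s(a,X,b)$.
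\item $b$ is invariant for $X$ if and only if $s(b^\perp,X,b)=\emptyset$. The invariant bands of $X$ include every $[S]$ and are closed under arbitrary meets and joins.
\item The operators in $\A$ leaving $b$ invariant form a norm-closed algebra containing $\D$ and $\J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:adjoint}, the condition that $i_t(q,X,p)=0$ a.e.\ off $S$ is equivalent to $[q]\wedge[Xp]\le[S]$, that is, to $q\in[Xp]^\perp\vee[S]$. It is also equivalent to $p\in[X^*q]^\perp\vee[S]$. So it defines a band in each variable separately, which proves (1) and (2).

For a Borel set $F$, part (2) shows that both $s(a\wedge[S],X,[p])\subseteq F$ and $S\cap s(a,X,[p])\subseteq F$ are equivalent to $a\wedge[Xp]\le[F\cup S^c]$. This and the symmetric argument give (3).

The criterion in (4) follows from (2), and the invariance of $[S]$ then follows from (3). Closure under meets is immediate from the definition. Closure under joins follows from the criterion and (1).

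For (5), the criterion describes these operators by the a.e.\ vanishing of bounded seminorms, so they form a closed subspace. It contains $\J$ because $i_t(q,X,p)$ is at most a constant times $i_t(X)$. Finally, $Dp\subseteq p$ for contractions $D\in\D$, and $(XY)p\subseteq X(Yp)$ for $X,Y\in\A$.
\end{proof}

If $(P_n)$ and $(Q_n)$ are decreasing sequences of projections in $\D$, then $\|(Q_nXP_n)_I\|$ is monotone in both $n$ and $I$. So Lemmas~\ref{lem:bands}(3) and~\ref{lem:calculus}(1) give
\begin{equation}\label{eq:liminal}
 s\Big(\bigwedge_n[Q_n],X,\bigwedge_n[P_n]\Big)=\{t:\lim_ni_t(Q_nXP_n)>0\}.
\end{equation}
Thus our seminorms generalize all three seminorms of Theorem~\ref{thm:orr}.

\begin{definition}\label{def:system}
Put $e_k=[E_k]$. The \emph{boundary} is the band $\partial=\bigwedge_ke_k^\perp$. A \emph{boundary system} $\src$ consists of an order system $\bfS$ and families of bands $\bfR=(R_i)$ and $\bfC=(C_j)$ such that
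\begin{equation}\label{eq:cut}
 C_j=\partial\wedge[\Omega_j]\wedge\bigwedge_i\big(R_i^\perp\vee[S_{i,j}]\big),\qquad
 R_i=\partial\wedge[\Omega_i]\wedge\bigwedge_j\big(C_j^\perp\vee[S_{i,j}]\big).
\end{equation}
Its \emph{boundary algebra} is
\[
 \tsrc=\{X\in\A:s(e_i\vee R_i,X,e_j\vee C_j)\subseteq S_{i,j}\text{ for all }i,j\}.
\]
\end{definition}

\begin{remark}\label{rem:stone}
Equations \eqref{eq:cut} describe a free choice of cuts. Let $\Delta$ be the Stone space of the complete Boolean algebra $\{b:b\le\partial\}$, and regard these bands as clopen subsets of $\Delta$. Every Borel subset of $\Delta$ differs from a unique clopen set by a meagre set, and countable meets agree with intersections modulo meagre sets \cite{Halmos}. For $\omega\in\Delta$, the set $J_\omega=\{i:\omega\in\partial\wedge[\Omega_i]\}$ is linearly ordered by the relation $\omega\in\partial\wedge[S_{i,j}]$. Equations \eqref{eq:cut} say exactly that
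\[
 \big(\{i:\omega\in R_i\},\{j:\omega\in C_j\}\big)
\]
is a cut of $J_\omega$ for all $\omega$ outside a meagre set. So the boundary systems over $\bfS$ are the Borel choices of a cut of $J_\omega$ at each $\omega\in\Delta$, taken modulo meagre sets.
\end{remark}

Fix a boundary system for the rest of this section, and put
\begin{equation}\label{eq:extended}
 c_j=C_j\vee\bigvee_k\big(e_k\wedge[S_{k,j}]\big),\qquad
 r_i=R_i\vee\bigvee_k\big(e_k\wedge[S_{i,k}]\big).
\end{equation}
The bands $\partial$ and $e_k$ form a partition of unity, and $e_k\le[\Omega_k]$ because $\Omega_k$ is closed. We claim that
\begin{equation}\label{eq:dual}
 c_j=[\Omega_j]\wedge\bigwedge_i\big(r_i^\perp\vee[S_{i,j}]\big),\qquad
 r_i=[\Omega_i]\wedge\bigwedge_j\big(c_j^\perp\vee[S_{i,j}]\big).
\end{equation}
Below $\partial$ this is \eqref{eq:cut}. Below $e_k$ the first identity holds because, for $j,k\in J_t$, we have $k\preceq_tj$ exactly when every $i\preceq_tk$ satisfies $i\preceq_tj$. The second is symmetric. In words, $c_j$ is the largest band below $[\Omega_j]$ such that $r_i\wedge c_j\le[S_{i,j}]$ for all $i$, and $r_i$ has the corresponding property.

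For $X\in\A$ define the \emph{range band} $\rho(X)=[X\one]$ and the \emph{source band} $\sigma(X)=[X^*\one]$. Both profiles have size $i_t(X)$. So each of these bands lies below $[S]$ exactly when $i_t(X)=0$ a.e.\ off $S$.

\begin{lemma}\label{lem:membership}
For $X\in\A$ the following are equivalent:
\begin{enumerate}
\item $X\in\tsrc$;
\item $s(r_i,X,c_j)\subseteq S_{i,j}$ for all $i,j$;
\item every $c_j$ is invariant for $X$.
\end{enumerate}
If $X=XE_k$, these conditions are equivalent to $\rho(X)\le c_k$. If $X=E_kX$, they are equivalent to $\sigma(X)\le r_k$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:calculus} throughout. We have
\[
 e_j\vee C_j\le c_j\le\bigvee_l\big((e_l\vee C_l)\wedge[S_{l,j}]\big),
\]
and similarly for $r_i$. Hence (2) implies (1), while (1) gives
\[
 s(r_i,X,c_j)\subseteq\bigcup_{k,l}S_{i,k}\cap S_{k,l}\cap S_{l,j}\subseteq S_{i,j}.
\]
By \eqref{eq:dual}, $c_j^\perp=[\Omega_j^c]\vee\bigvee_i(r_i\wedge[S_{i,j}^c])$. Since $c_j\le[\Omega_j]$, it follows that
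\[
 s(c_j^\perp,X,c_j)=\bigcup_i\big(s(r_i,X,c_j)\setminus S_{i,j}\big).
\]
So (2) and (3) are equivalent.

Let $X=XE_k$. Then $s(r_i,X,e_k^\perp)=\emptyset$, and therefore
\[
 s(r_i,X,c_j)=s(r_i,X,c_j\wedge e_k)=S_{k,j}\cap s(r_i,X,e_k).
\]
By transitivity, (2) holds exactly when $s(r_i,X,e_k)\subseteq S_{i,k}$ for all $i$. As $X\widehat{E_k}=X\one$, this says that $r_i\wedge\rho(X)\le[S_{i,k}]$ for all $i$. Since $\rho(X)\le[\Omega_k]$, it is equivalent to $\rho(X)\le c_k$ by \eqref{eq:dual}. The case $X=E_kX$ is symmetric.
\end{proof}

\begin{theorem}\label{thm:triangular}
The set $\T=\tsrc$ is a norm-closed admissible triangular algebra. It contains $\J$, and $S_{i,j}(\T)=S_{i,j}$ for all $i,j$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:membership} and~\ref{lem:calculus}(5), $\T$ is a closed algebra containing $\D$ and $\J$. If $X\in E_k\A E_k$ then $\rho(X)\le e_k\le c_k$, so $\T$ is admissible. For $X\in\T$ we have
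\[
 \{t:i_t(E_iXE_j)>0\}=s(e_i,X,e_j)\subseteq S_{i,j}.
\]
For compact $K\subseteq S_{i,j}$ we have $\rho(E(K)E_{i,j})\le e_i\wedge[K]\le c_j$, so $E(K)E_{i,j}\in\T$. Hence $S_{i,j}(\T)=S_{i,j}$, and $\T$ is triangular by Proposition~\ref{prop:criterion}.
\end{proof}

Maximality needs two lemmas which lead back from bands to operators. The first uses sums of rank-one operators like those in \cite[Lemma 3.13]{OrrNew}. We make the supports of the vectors disjoint so that the sums stay within a prescribed band.

\begin{lemma}\label{lem:realize}
Let $k\in J$ and let $b\le[\Omega_k]$ be a band. Then
\[
 b=\bigvee\{\rho(Y):Y\in\A E_k,\ \rho(Y)\le b\}
  =\bigvee\{\sigma(X):X\in E_k\A,\ \sigma(X)\le b\}.
\]
\end{lemma}

\begin{proof}
It is enough to find, below every non-zero $b\le[\Omega_k]$, non-zero bands $\rho(Y)$ and $\sigma(X)$ of the stated form. Choose $p\in b$, $\delta>0$ and a non-null compact $K\subseteq\Omega_k$ containing no atoms, with $|p|_t>2\delta$ on $K$. Replacing $K$ by the support of $m|_K$, we may assume that every interval which meets $K$ does so in a non-null set. Choose intervals $U_n$ meeting $K$ such that $|U_n|\to0$ and every interval which meets $K$ contains some $U_n$.

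Inductively choose intervals $I_n^-<I_n<I_n^+$ inside $U_n$, with disjoint closures and each meeting $K$, and vectors $\xi_n\in p_{I_n}$ with $\|\xi_n\|>2\delta$. As $K$ contains no atoms, we can take $I_n$ so short that $\|E(I_n)\xi_l\|<2^{-n}\delta$ for all $l<n$. Then the vectors
\[
 \zeta_n=E\Big(\bigcup_{l>n}I_l\Big)^\perp\xi_n\in p_{I_n}
\]
have disjoint supports, and $\|\zeta_n\|>\delta$. The spaces $E(I_n^\pm)E_k\H$ are infinite-dimensional, so there are orthonormal sequences $(u_n^+)$ and $(u_n^-)$ with $u_n^\pm\in E(I_n^\pm)E_k\H$. The sums
\[
 Y=\sum_n\zeta_n\otimes(u_n^+)^*\in\A E_k,\qquad
 X=\sum_nu_n^-\otimes\zeta_n^*\in E_k\A
\]
converge strongly. Both have diagonal seminorm at least $\delta$ on $K$, so $\rho(Y)$ and $\sigma(X)$ are non-zero.

Fix $t$ and an interval $I\ni t$. There is an interval $I'$ with $t\in I'\subseteq I$ such that $U_n\subseteq I$ whenever $I'$ meets both $I_n$ and $I_n^+$. Indeed $|U_n|\to0$, and any finitely many $n$ can be excluded because $I_n$ and $I_n^+$ are a positive distance apart. For $\xi$ in the unit ball of $E(I')\H$,
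\[
 Y_{I'}\xi=\sum_{U_n\subseteq I}\langle\xi,u_n^+\rangle E(I')\zeta_n .
\]
The $\zeta_n$ have disjoint supports and $\sum|\langle\xi,u_n^+\rangle|^2\le1$, so the partial sums lie in $p_I$. Hence $i_t(q,Y,\one)\le i_t(q,1,p)$ for every profile $q$. By \eqref{eq:adjoint}, $q\perp p$ implies $q\perp Y\one$. So $\rho(Y)\le[p]\le b$. The same argument with $X^*$ and $I_n^-$ gives $\sigma(X)\le b$.
\end{proof}

Lemmas~\ref{lem:membership} and~\ref{lem:realize} show that, for $\T=\tsrc$,
\begin{equation}\label{eq:recover}
 c_j=\bigvee_{Y\in\T E_j}\rho(Y),\qquad r_i=\bigvee_{X\in E_i\T}\sigma(X).
\end{equation}

\begin{lemma}\label{lem:insert}
Let $X,Z,Y\in\A$. For all contractions $D,D'\in\D$,
\[
 \{t:i_t(XDZD'Y)>0\}\subseteq s(\sigma(X),Z,\rho(Y)),
\]
and equality holds for some choice of $D$ and $D'$.
\end{lemma}

\begin{proof}
The right side is $\{t:i_t(X^*\one,Z,Y\one)>0\}$, and $i_t(XDZD'Y)\le i_t(X^*\one,Z,Y\one)$. This gives the inclusion.

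Fix $I$ and let $U=\one_I$. For a vector $w$, the set $\co\{w\}$ consists of the vectors $Dw$ with $D$ a contraction in $\D$. So Lemma~\ref{lem:GT}(2) gives, for any operator $T$,
\[
 |\langle\zeta,w\rangle|\le K_G\sup_D\|T^*Dw\|\qquad(\zeta\in\co(TU)).
\]
Apply this first with $T=X_I^*$ and then with $T=Y_I$. For $\xi\in\co(Y_IU)$ and $\eta\in\co(X_I^*U)$ we obtain
\begin{align*}
 |\langle Z\xi,\eta\rangle|
 &\le K_G\sup_D\|X_IDZ_I\xi\|
 =K_G\sup_{D,\ u\in U}|\langle\xi,(X_IDZ_I)^*u\rangle|\\
 &\le K_G^2\sup_{D,D'}\|(XDZD'Y)_I\| .
\end{align*}
Lemma~\ref{lem:baire}, with $\Phi_I(D,D')=\|(XDZD'Y)_I\|$, now gives a single pair $D,D'$ such that $i_t(X^*\one,Z,Y\one)\le K_G^2\,i_t(XDZD'Y)$ a.e.
\end{proof}

\begin{theorem}\label{thm:maximal}
For every boundary system, $\tsrc$ is a compressible maximal triangular algebra with invariant nest $\N$.
\end{theorem}

\begin{proof}
Write $\T=\tsrc$ and let $\T'\supseteq\T$ be triangular, so that its diagonal is $\D$. For $Z\in\T'$ and $N\in\N$, the operator $N^\perp ZN$ lies in $\T'$ and its adjoint lies in $\J\subseteq\T$. It therefore belongs to $\D$, and so is zero. Thus $\T'\subseteq\A$, and $\T'$ is admissible. We have $S_{i,j}(\T')\supseteq S_{i,j}$. Since the orders $\preceq_t$ are linear, Proposition~\ref{prop:criterion} forces equality.

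Let $Z\in\T'$, $X\in E_i\T$ and $Y\in\T E_j$. Every product $XDZD'Y$ with $D,D'\in\D$ lies in $E_i\T'E_j$, so $s(\sigma(X),Z,\rho(Y))\subseteq S_{i,j}$ by Lemma~\ref{lem:insert}. Taking joins over $X$ and $Y$ and using \eqref{eq:recover}, we get $s(r_i,Z,c_j)\subseteq S_{i,j}$. So $Z\in\T$, and $\T$ is maximal.

If $P$ is an invariant projection of $\T$, then $P^\perp NB(\H)N^\perp P=0$ for all $N\in\N$. So $P$ is comparable with every member of the maximal nest $\N$, and hence belongs to it. Finally, $E_i\T|_{E_i\H}$ is the algebra of a nest of multiplicity one, which is maximal triangular \cite{KS}.
\end{proof}

\section{Examples}\label{sec:examples}

If $J$ is finite then $\partial=0$, and a boundary system is just an order system. With Lebesgue measure and $\Omega_i=[0,1]$ this gives Orr's algebras of uniform finite multiplicity \cite[Theorem 2.4]{OrrNew}. In the rest of this section we work in the uniform model, where $\partial=\bigwedge_n[M_n^\perp]$.

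\begin{example}\label{ex:simple}
Take $R_i=\partial\wedge[R_i']$ and $C_j=\partial\wedge[C_j']$ for Borel sets $R_i',C_j'$. By Lemma~\ref{lem:bands}(3), $\partial$ is generated by a profile of constant size $1$, so $S\mapsto\partial\wedge[S]$ is injective. Hence \eqref{eq:cut} is exactly the hypothesis of Theorem~\ref{thm:orr}. By \eqref{eq:liminal}, the conditions $s(e_i,X,C_j)\subseteq S_{i,j}$ say that $\lim_ni_t(E_iXM_n^\perp)=0$ a.e.\ on
\[
 \bigcup_j(C_j'\setminus S_{i,j})=[0,1]\setminus R_i' .
\]
The conditions on $s(R_i,X,e_j)$ give Orr's column condition in the same way. Those on $s(R_i,X,C_j)$ are vacuous, as $R_i'\cap C_j'\subseteq S_{i,j}$. So the simple maximal triangular algebras are precisely the boundary algebras whose cut depends on $t$ alone.
\end{example}

\begin{example}\label{ex:function}
Give $J$ a linear order, and use it for every $t$. Let $\varphi:\Omega\to\overline J$ be any function for which the sets $\{\varphi\le j\}$ and $\{\varphi\ge j\}$ are Borel, and let $P_j$ and $Q_j$ be the corresponding projections in $\D$. Put
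\[
 C_j=\partial\wedge\bigwedge_{i>j}[Q_i^\perp],\qquad
 R_i=\partial\wedge\bigwedge_{j<i}[P_j^\perp].
\]
The first equation of \eqref{eq:cut} asks that $C_j=\partial\wedge\bigwedge_{i>j}\bigvee_{k<i}[P_k]$. The right side lies below $C_j$ because $P_k\le Q_i^\perp$ for $k<i$. For the reverse inequality, fix $i>j$. If there is $k$ with $j<k<i$, then $C_j\le[Q_k^\perp]\le[P_k]$. If there is none, then $C_j\le[Q_i^\perp]=[P_j]$. The second equation is symmetric. Thus, with
\[
 U_{j,n}=E_j\vee\Big(M_n^\perp\prod_{k\in F_n,\,k>j}Q_k^\perp\Big),\qquad
 V_{i,n}=E_i\vee\Big(M_n^\perp\prod_{k\in F_n,\,k<i}P_k^\perp\Big),
\]
formula \eqref{eq:liminal} shows that
\[
 \T_\varphi=\{X\in\A:\lim_ni_t(V_{i,n}XU_{j,n})=0\text{ a.e.\ whenever }i>j\}
\]
is a maximal triangular algebra.

Take in particular $\varphi(t,k)=k$. For $i>j$ and large $n$, every index occurring in $V_{i,n}$ exceeds every index occurring in $U_{j,n}$. So $\T_\varphi$ contains all block upper triangular members of $\A$. By \cite[Theorem 5.1]{OrrMemoir}, only one maximal triangular algebra inside $\A$ does so, namely the triangular tensor product. For $J=\mathbb Z$ this is the non-simple algebra of \cite[Example 5.7]{OrrNew}.
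\end{example}

\begin{example}\label{ex:two}
Let $J=\NN$, let $\bfS$ be any order system, and let $b\le\partial$ be any band. Place the cut at $1$ on $b$ and at $2$ on $b'=\partial\wedge b^\perp$:
\[
 C_j=(b\wedge[S_{1,j}])\vee(b'\wedge[S_{2,j}]),\qquad
 R_i=(b\wedge[S_{i,1}])\vee(b'\wedge[S_{i,2}]).
\]
Call the resulting algebra $\T_b$. Since $b=R_1\wedge C_1$, formula \eqref{eq:recover} shows that $\T_b$ determines $b$.

These algebras need not satisfy \eqref{eq:orrclass}. Use the natural order on $\NN$ and take $b=\partial\wedge[E(G)]$, where $G$ and $G^c$ both meet every subinterval of $[0,1]$ in a non-null set. Lemma~\ref{lem:link} gives $Z\in E_1\A E_1$ with $i_t(E(G^c)ZE(G))\ge1$ a.e. By \eqref{eq:liminal}, the block diagonal operator $A=\sum_kE_{k,1}ZE_{1,k}$ satisfies
\[
 s(R_2,A,C_1)=s(b',A,b)=[0,1].
\]
As $S_{2,1}=\emptyset$, we have $A\notin\T_b$.
\end{example}

The last example shows why we use general profiles, and not only those coming from projections.

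\begin{example}
Let $J=\NN$ and put
\[
 p_I=\Big\{\xi\in E(I)\H:\sum_{l\ge0}2^l\max_{2^l\le k<2^{l+1}}\|E_k\xi\|^2\le1\Big\},
 \qquad b=\partial\wedge[p].
\]
Unit vectors spread evenly over a dyadic block of indices show that $b\ne0$. If $F\subseteq\NN$ meets each dyadic block at most once, then $\|M_FM_n^\perp p_I\|^2\le2/n$, so $b\wedge[M_F]=0$.

We claim that $b$ dominates no non-zero band $a=[S]\wedge\bigwedge_n[P_n]$, where $(P_n)$ is a decreasing sequence of projections in $\D$. If it did, we could assume that $P_n\le M_n^\perp$. The set $K$ on which $i_t(P_n)=1$ for all $n$ meets $S$ in a non-null set. List the rational intervals meeting $K$ as $(I_n)$, each infinitely often. Choose $k_n$ with $k_{n+1}>2k_n$ and $P_nE(I_n)E_{k_n}\ne0$, and put $F=\{k_n:n\in\NN\}$. Then $i_t(P_nM_F)=1$ on $K$ for all $n$. So $a\wedge[M_F]\ne0$, a contradiction. In particular $\T_b$ is not among the algebras of Examples~\ref{ex:simple} and~\ref{ex:function}.
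\end{example}

\section{Characterizing compressible algebras}\label{sec:characterizing}

It remains to show that the construction is exhaustive. The columns of an admissible algebra determine invariant bands, and we complete these to a boundary system by operations which preserve invariance.

\begin{proposition}\label{prop:contained}
Every admissible triangular algebra $\T$ is contained in a boundary algebra.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:criterion}, the sets $S_{i,j}(\T)$ define a partial order on $J_t$ for a.e.\ $t$. We extend it measurably, in the manner of \cite[Lemma 3.12]{OrrNew}. Take the pairs $(k,l)\in J^2$ in turn. At those $t\in\Omega_k\cap\Omega_l$ where $k$ and $l$ are still incomparable, add the relations $i\preceq_tj$ for all $i\preceq_tk$ and $j\succeq_tl$. Each step gives a Borel field of partial orders, and their union is an order system $\bfS$ with $S_{i,j}\supseteq S_{i,j}(\T)$.

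Put $b_j=\bigvee_{Y\in\T E_j}\rho(Y)$, so that $e_j\le b_j\le[\Omega_j]$. We claim that $b_j$ is invariant for every $Z\in\T$. By Lemma~\ref{lem:realize}, applied to each $b_j^\perp\wedge[\Omega_k]$, the band $b_j^\perp$ is a join of bands $\sigma(X)$ with $X\in\A$. Take such an $X$, and take $Y\in\T E_j$. Lemma~\ref{lem:insert} gives $D,D'\in\D$ such that, with $Y'=DZD'Y\in\T E_j$,
\[
 s(\sigma(X),Z,\rho(Y))=\{t:i_t(XY')>0\}\subseteq s(\sigma(X),1,\rho(Y')).
\]
The last set is null by Lemma~\ref{lem:calculus}(2), since $\sigma(X)\wedge\rho(Y')\le b_j^\perp\wedge b_j=0$. Taking joins gives $s(b_j^\perp,Z,b_j)=\emptyset$, as claimed.

Now define
\[
 r_i=[\Omega_i]\wedge\bigwedge_j\big(b_j^\perp\vee[S_{i,j}]\big),\qquad
 c_j=[\Omega_j]\wedge\bigwedge_i\big(r_i^\perp\vee[S_{i,j}]\big).
\]
By Lemma~\ref{lem:calculus}(4), the bands $r_i^\perp=[\Omega_i^c]\vee\bigvee_j(b_j\wedge[S_{i,j}^c])$ are invariant for $\T$, and hence so are the $c_j$. Also $c_j\ge b_j$, so
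\[
 [\Omega_i]\wedge\bigwedge_j\big(c_j^\perp\vee[S_{i,j}]\big)\le r_i .
\]
The reverse inequality holds because $r_i\wedge c_j\le[S_{i,j}]$. Thus these bands satisfy \eqref{eq:dual}. Consequently $R_i=\partial\wedge r_i$ and $C_j=\partial\wedge c_j$ satisfy \eqref{eq:cut}.

For $Y\in\T E_j$ we have $s(e_k,Y,[\one])=\{t:i_t(E_kY)>0\}\subseteq S_{k,j}$. So $e_k\wedge b_j\le[S_{k,j}]$ for all $j$, that is, $e_k\le r_k$. It follows that $e_k\wedge c_j\le[S_{k,j}]$. On the other hand $e_k\le b_k\le c_k$, so
\[
 r_i\wedge e_k\wedge[S_{k,j}]\le[S_{i,k}\cap S_{k,j}]\le[S_{i,j}]\quad\text{for all }i,
\]
which gives $e_k\wedge[S_{k,j}]\le c_j$. Hence $e_k\wedge c_j=e_k\wedge[S_{k,j}]$, and $c_j$ is the band attached to $\src$ by \eqref{eq:extended}. By Lemma~\ref{lem:membership}, $\T\subseteq\tsrc$.
\end{proof}

\begin{theorem}\label{thm:main}
In every model, the map $\src\mapsto\tsrc$ is a bijection from the boundary systems onto the admissible maximal triangular algebras. Its inverse is given by
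\[
 S_{i,j}=S_{i,j}(\T),\qquad
 R_i=\partial\wedge\bigvee_{X\in E_i\T}\sigma(X),\qquad
 C_j=\partial\wedge\bigvee_{Y\in\T E_j}\rho(Y).
\]
A maximal triangular algebra on a separable Hilbert space is compressible if and only if it is unitarily equivalent to a boundary algebra.
\end{theorem}

\begin{proof}
Boundary algebras are admissible and maximal triangular by Theorems~\ref{thm:triangular} and~\ref{thm:maximal}. The map is onto by Proposition~\ref{prop:contained}. The formulas for the inverse follow from Theorem~\ref{thm:triangular} and \eqref{eq:recover}. The last assertion now follows from Proposition~\ref{prop:model} and Theorem~\ref{thm:maximal}.
\end{proof}

We return finally to the class \eqref{eq:orrclass}. Let $\A_d$ be the algebra of operators in $\A$ which commute with every $E_k$. In the uniform model this is $\Alg\N_0\otimes\ell^\infty$. Write $\eta\lhd\xi$ if
\[
 \|N^\perp E_k\eta\|\le\|N^\perp E_k\xi\|\quad\text{for all }N\in\N\text{ and }k\in J .
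\]
Informally, $|\eta|^2$ is obtained from $|\xi|^2$ by discarding mass or moving it to the left within each block. For a profile $p$, put
\[
 p^\lhd_I=\{\eta\in E(I)\H:\eta\lhd\xi\text{ for some }\xi\in p_I\}.
\]
This is again a profile, because $|\eta|^2\le\sum\alpha_l|\eta_l|^2$ and $\eta_l\lhd\xi_l$ imply $\eta\lhd(\sum\alpha_l|\xi_l|^2)^{1/2}$.

\begin{theorem}\label{thm:block}
For a boundary system $\src$ the following are equivalent:
\begin{enumerate}
\item $\A_d\subseteq\tsrc$;
\item every $C_j$ is invariant for $\A_d$;
\item $p^\lhd\in C_j$ for every $j$ and every $p\in C_j$.
\end{enumerate}
In particular, the maximal triangular algebras satisfying \eqref{eq:orrclass} correspond bijectively to the boundary systems of the uniform model which satisfy \textup{(3)}.
\end{theorem}

\begin{proof}
A band $[P]$ is invariant for every operator in $\A$ which commutes with $P$. So $e_k$ and $\partial$ are invariant for $\A_d$. By Lemma~\ref{lem:calculus}(4) and \eqref{eq:extended}, $c_j$ is invariant for $\A_d$ exactly when $C_j=\partial\wedge c_j$ is. Thus (1) and (2) are equivalent.

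We use a theorem of Lance (\cite[Theorem 2.3]{Lance}; see also \cite{Hopenwasser}): for a nest $\mathcal L$ and vectors $x,y$, some contraction in $\Alg\mathcal L$ maps $x$ to $y$ if and only if $\|L^\perp y\|\le\|L^\perp x\|$ for all $L\in\mathcal L$. Applied in each block, it gives
\[
 p_I^\lhd=\{A_I\xi:\xi\in p_I,\ A\in\A_d,\ \|A\|\le1\}.
\]
So $Ap\subseteq p^\lhd$ for every contraction $A\in\A_d$, and (3) implies (2).

Assume (2), and let $p\in C_j$ and $q\in C_j^\perp$. Lemma~\ref{lem:baire}, with $\Phi_I(A)=\langle Ap_I,q_I\rangle$, gives $A\in\A_d$ such that $i_t(q,1,p^\lhd)=i_t(q,A,p)$ a.e. The right side vanishes a.e., so $p^\lhd\perp q$. Hence $p^\lhd\in C_j^{\perp\perp}=C_j$.
\end{proof}

A simple algebra is given by countably many Borel sets, so there are only $\mathfrak c=2^{\aleph_0}$ of them. The full class is as large as a family of subsets of $B(\H)$ can be.

\begin{corollary}\label{cor:count}
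For every order system $\bfS$ in the uniform model, the maximal triangular algebras $\T$ which satisfy \eqref{eq:orrclass} and have $S_{i,j}(\T)=S_{i,j}$ fall into exactly $2^{\mathfrak c}$ similarity classes.
\end{corollary}

\begin{proof}
Take $J=\NN$, and let $\mathcal F$ be a family of $\mathfrak c$ infinite subsets of $\NN$ with pairwise finite intersections. For $\Gamma\subseteq\mathcal F$ put
\[
 b=\partial\wedge\bigvee_{F\in\Gamma}[M_F],\qquad\text{so that}\qquad
 \partial\wedge b^\perp=\partial\wedge\bigwedge_{F\in\Gamma}[M_F^\perp].
\]
Both bands are invariant for $\A_d$. By Theorem~\ref{thm:block}, the algebra $\T_b$ of Example~\ref{ex:two} therefore satisfies \eqref{eq:orrclass}. By Lemma~\ref{lem:bands}(3), $\partial\wedge[M_F]\ne0$ exactly when $F$ is infinite. Hence $\Gamma=\{F\in\mathcal F:b\wedge[M_F]\ne0\}$, and we have obtained $2^{\mathfrak c}$ distinct algebras. Since $B(\H)$ has cardinality $\mathfrak c$, it has only $2^{\mathfrak c}$ subsets, and each similarity class contains at most $\mathfrak c$ algebras.
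\end{proof}

\end{document}
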